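\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AER}{\forall\exists\R}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{exOneA}{Example 1 (part A)}
\newtheorem*{exOneB}{Example 1 (part B)}
\newtheorem{example}{Example}
\begin{document}
\title{A linking criterion for positive solutions to mass-action systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a reaction network has a positive steady state whatever its rates are. No restriction is placed on the network or on the degree of its equations. For rate coefficients that may depend on the state between positive bounds, we give a necessary and sufficient condition: two polyhedral fans built from the network must be linked. The same condition characterizes the networks that have a positive steady state, for all constant rates, under every regulation by two-state enzymes. In a stoichiometric class the condition reduces to a disjointness test and a signed count. Over the whole orthant it involves homotopy groups of spheres. We then study constant rates without regulation. Existence of a positive steady state for all rate constants is $\AER$-complete, and existence of a continuous formula for one is undecidable. Both statements hold already for bimolecular networks.
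\end{abstract}

\section{Introduction}

The steady states of a reaction network are the solutions to a polynomial system whose coefficients, the rate constants, are rarely known. One therefore looks for properties of the network that force a positive solution for all values of the coefficients. For linear systems, S\'aez, Feliu and Wiuf \cite{SFW} give a sufficient condition for nonnegativity in terms of a labeled multidigraph, together with a formula for the solution.

For nonlinear systems, positive steady states exist in every stoichiometric class if the network is weakly reversible \cite{Boros} (see also \cite{OpenAI}), strongly endotactic \cite{GMS}, or endotactic with two species \cite{CNP}. Further sufficient conditions come from Brouwer degree \cite{BDG,Bihan}. Exact criteria are known for existence together with uniqueness \cite{MHR,DM}, and for systems of strict inequalities with independent coefficients \cite{HS}. We know of no exact criterion for existence alone.

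We give such a criterion for arbitrary networks, allowing the rate coefficients to vary with the state between positive bounds, in the spirit of \cite{CNP}. One fan records the orders of magnitude that balanced fluxes can have, and a second fan does the same for the concentrations. The reactant complexes map the second fan into the space of the first. Steady states exist for all such rates if and only if the two fans are \emph{linked} (Theorem~\ref{thm:main}). If they are not, then all steady states can be removed by enzymes that themselves follow mass-action kinetics with constant rates. In a stoichiometric class the criterion becomes a signed count (Theorem~\ref{thm:count}).

For constant rates and no regulation, linking is sufficient but not necessary. In the second part of the paper we determine how hard the remaining problem is. It is complete for the universal-existential theory of the reals (Theorem~\ref{thm:AE}). Moreover, no algorithm decides whether a steady state can be chosen continuously in the rate constants (Theorem~\ref{thm:undec}).

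Several ingredients are known. The fans are positive Bergman fans \cite{AKW}, which have been used to bound numbers of positive roots \cite{RT} and to study persistence \cite{Feliu}. The principle that robust zeros are detected by maps to spheres was developed by Franek and Kr\v{c}\'al \cite{FK} for compact domains. Bihan \cite{Bihan} expresses the degree of a square system as a signed count under a half-space condition, and this is the closest predecessor of the formula in Theorem~\ref{thm:count}. Surjectivity of general rational maps is $\AER$-complete \cite{BC}. The difficulty in Theorem~\ref{thm:AE} is that every monomial carries its own unknown constant, so that exact multiplication is not available.

Section~\ref{sec:prelim} introduces the fans. Section~\ref{sec:link} proves the criterion and gives examples. Section~\ref{sec:const} states the two results on constant rates, and Section~\ref{sec:proofs} proves them.

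\section{Preliminaries}\label{sec:prelim}

The functions $\log$ and $\exp$ act coordinatewise, and $\circ$ is the coordinatewise product. A map is \emph{null-homotopic} if it is homotopic to a constant map. A map with empty domain counts as null-homotopic.

\subsection{Positive slices and their fans}

A \textbf{positive slice} is a set $P=(p+V)\cap\R^m_{>0}$, with $p\in\R^m_{>0}$ and $V$ a rational subspace. Its homogenization is the cone
\[
\widehat P=\{(x,x_0)\in\R^{m}_{\ge0}\times \R_{\ge 0}\mid x-x_0p\in V\}.
\]
A subset of $\{0,\dots,m\}$ is \emph{admissible} if it is the support of a nonzero element of $\widehat P$. For $w\in\R^m$ we put $w_0=0$. The \textbf{fan} of $P$ is
\[
\Sigma(P)=\big\{w\in\R^m\mid \text{every nonempty set }\{i\in\{0,\dots,m\}\mid w_i\ge t\}\text{ is admissible}\big\}.
\]

The admissible sets correspond to the nonzero faces of $\widehat P$. A chain $I_1\subsetneq\dots\subsetneq I_d=\{0,\dots,m\}$ of admissible sets has \emph{blocks} $I_l\setminus I_{l-1}$. It defines the cone of those $w$ that are constant on each block, with values weakly decreasing in $l$. These cones form a rational simplicial fan with support $\Sigma(P)$, and the maximal ones have dimension $\dim V$. For a maximal cone $\tau$, let $B_\tau$ be the matrix whose columns are the indicator vectors of the blocks not containing $0$. These columns are a basis of the span of $\tau$.

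\begin{lemma}\label{lem:dist}
The Hausdorff distance between $\log P$ and $\Sigma(P)$ is finite.
\end{lemma}
\begin{proof}
Fix generators $\rho_a$ of the extreme rays of $\widehat P$. For $x\in P$, write $(x,1)=\sum_a\lambda_a\rho_a$ with $\lambda_a\ge0$, and let $\omega_i=\max\{\log\lambda_a\mid i\in\supp\rho_a\}$. Then $\omega_i=\log x_i+O(1)$ and $\omega_0=O(1)$, uniformly in $x$. The superlevel sets of $\omega$ are unions of supports, so $(\omega_i-\omega_0)_i\in\Sigma(P)$.

Conversely, fix $b_I\in\widehat P$ with support $I$, for each admissible $I$. Let $w\in\Sigma(P)$ have values $t_1>\dots>t_d$, including $w_0$, and superlevel sets $I_1,\dots,I_d$. The vector $b=\sum_le^{t_l}b_{I_l}$ satisfies $\log b_i=w_i+O(1)$. Hence $(b_i/b_0)_i\in P$ has logarithm $w+O(1)$.
\end{proof}

Let $\pi$ be the orthogonal projection onto $V$. By Birch's theorem \cite{HJ}, $x\mapsto\pi(\log x)$ is a diffeomorphism from $P$ onto $V$.

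\begin{proposition}\label{prop:birch}
The map $\pi\colon\Sigma(P)\to V$ is a homeomorphism. Its inverse $\psi_P$ is Lipschitz, positively homogeneous and piecewise linear with rational slopes. The homeomorphism
\[
\iota_P\colon P\to\Sigma(P),\qquad \iota_P(x)=\psi_P(\pi\log x),
\]
differs from $\log$ by a bounded map.
\end{proposition}
\begin{proof}
Let the columns of $B$ be a basis of $V$, and put $b=B^T\log x$ and $\Delta=\diag(1/x)$. On $P$ we have $d\log x=\Delta B(B^T\Delta B)^{-1}db$. Cramer's rule and the Cauchy--Binet formula give (cf.\ \cite{BT})
\[
\Delta B(B^T\Delta B)^{-1}=\sum_I\lambda_I\,E_I(B_I^T)^{-1},\qquad \lambda_I=\frac{\det(B_I)^2\prod_{i\in I}\Delta_{ii}}{\det(B^T\Delta B)}.
\]
Here $I$ runs over the sets of rows for which $B_I$ is invertible, and $E_I$ is the inclusion $\R^I\to\R^m$. The $\lambda_I$ are positive and sum to one, so this matrix is bounded on $P$. Hence the inverse of $\pi\colon\log P\to V$ is $L$-Lipschitz for some $L$.

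By Lemma~\ref{lem:dist}, $|w-w'|\le L|\pi(w-w')|+C$ on $\Sigma(P)$ for some $C$. Since $\Sigma(P)$ is a cone, scaling shows that the inequality holds with $C=0$. So $\pi$ is injective on $\Sigma(P)$, with Lipschitz inverse. Its image is a closed cone at bounded distance from every point of $V$, and therefore equals $V$. The inverse is linear and rational on the image of each cone of the fan. Finally, if $w\in\Sigma(P)$ is within $C'$ of $\log x$, then $|\iota_P(x)-w|\le LC'$.
\end{proof}

\subsection{Reaction networks}

A reaction network has $n$ species and $r\ge1$ reactions $y_j\to y_j'$, with $y_j\ne y'_j$ in $\Z^n_{\ge0}$. Let $Y$ and $N$ be the matrices with columns $y_j$ and $\nu_j=y_j'-y_j$, respectively. Put $S=\im N$ and $s=\dim S$. The positive steady states for the rate constants $k\in\R^r_{>0}$ are the solutions $x\in\R^n_{>0}$ to
\begin{equation}\label{eq:ss}
N(k\circ x^Y)=0,\qquad x^Y=(x^{y_1},\dots,x^{y_r}).
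\end{equation}
Every system $C(k\circ x^M)=0$ with integer matrices $C,M$, at most $n$ equations and no zero column in $C$ takes this form. It suffices to add zero rows to $C$ and to multiply by a large monomial.

The \textbf{flux cone} is $K=\ker N\cap\R^r_{>0}$. If $K=\emptyset$, there are no positive steady states for any rates, so in this section and the next we assume $K\neq\emptyset$. Then $K$ is a positive slice. A vector $u\in\R^r$ lies in $\Sigma(K)$ if and only if each of its nonempty superlevel sets is the support of a nonnegative vector in $\ker N$.

We seek solutions in a positive slice $P\subseteq\R^n_{>0}$. The main cases are a \emph{stoichiometric class} ($V=S$) and the whole orthant ($V=\R^n$, where $\Sigma(P)=\R^n$).

\begin{exOneA}
For the epidemic network $X_1+X_2\to2X_2$, $X_2\to X_1$, we have $\Sigma(K)=\{u_1=u_2\}$. The class $P=\{x_1+x_2=T\}$ has $\Sigma(P)=\{\max(w_1,w_2)=0\}$.
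\end{exOneA}

The map $N^T$ is an isomorphism from $S$ onto $(\ker N)^\perp$. By Birch's theorem and Proposition~\ref{prop:birch}, every $u\in\R^r$ has unique decompositions
\begin{equation}\label{eq:decomp}
u=\log v+N^TG(u)=u'+N^T\Gamma(u),\qquad v\in K,\quad u'\in\Sigma(K),\quad G(u),\Gamma(u)\in S .
\end{equation}
The maps $G$ and $\Gamma$ have the following properties.
\begin{enumerate}[(i)]
\item $G$ is smooth, and $G(u)=0$ if and only if $Ne^u=0$.
\item $\Gamma$ is Lipschitz, positively homogeneous and piecewise linear with rational slopes. Its zero set is $\Sigma(K)$, and $\Gamma(u+N^Tz)=\Gamma(u)+z$ for $z\in S$.
\item $G-\Gamma$ is bounded.
\end{enumerate}
Furthermore, $u\mapsto(u',\Gamma(u))$ is a homeomorphism $\R^r\to\Sigma(K)\times S$. As $\Sigma(K)$ is contractible, $\Gamma\colon\R^r\setminus\Sigma(K)\to S\setminus\{0\}$ is a homotopy equivalence.

\section{Positive steady states for all bounded rates}\label{sec:link}

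A \textbf{bounded rate function} is a continuous map $k\colon P\to\R^r_{>0}$ with $\log k$ bounded. Its steady states are the $x\in P$ with $N(k(x)\circ x^Y)=0$.

Such functions arise within mass-action kinetics. Given a finite nonempty set $\mathcal A\subset\Z^n_{\ge0}$, the corresponding \textbf{regulated extension} of the network has new species $E_j,E_j'$ and the reactions
\[
y_j+E_j\to y_j'+E_j,\qquad a+E_j'\rightleftharpoons a+E_j\qquad(j=1,\dots,r,\ a\in\mathcal A).
\]
Each reaction now has its own enzyme, which the same complexes switch on and off. Let $\kappa^+_{ja},\kappa^-_{ja}$ be the switching constants and $T_j$ the conserved amount of enzyme $j$. At steady state the concentration of $E_j$ is $T_j\sum_a\kappa^+_{ja}x^a/\sum_a(\kappa^+_{ja}+\kappa^-_{ja})x^a$. Eliminating the enzymes thus gives the original network with the bounded rate function
\begin{equation}\label{eq:reg}
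k_j(x)=\frac{\sum_{a\in\mathcal A}\alpha_{ja}x^a}{\sum_{a\in\mathcal A}\beta_{ja}x^a},\qquad \alpha_{ja},\beta_{ja}>0 .
\end{equation}
Every function of this form occurs. Indeed, take $\kappa^+=\delta\alpha$, $\kappa^-=\beta-\delta\alpha$ and $T_j=1/\delta$ for small $\delta>0$, and let the catalysed reactions have rate constant one.

\begin{definition}
Let $Z=\{w\in\Sigma(P)\mid Y^Tw\in\Sigma(K)\}$. The network is \textbf{linked over $P$} if the map
\[
Y^T\colon\Sigma(P)\setminus Z\longrightarrow\R^r\setminus\Sigma(K)
\]
is not null-homotopic.
\end{definition}

Put $\gamma(w)=\Gamma(Y^Tw)$, so that $Z=\gamma^{-1}(0)$ in $\Sigma(P)$. The network is linked if and only if $\gamma\colon\Sigma(P)\setminus Z\to S\setminus\{0\}$ is not null-homotopic.

\begin{exOneB}
Here $Y^Tw=(w_1+w_2,w_2)$, so $Z$ is given by $w_1=0$. Over the orthant, the half-planes $w_1>0$ and $w_1<0$ go to different sides of $\Sigma(K)$, and the network is linked. Over a class, $\Sigma(P)\setminus Z$ is one open ray, and it is not linked. This agrees with the epidemic threshold: the solution $x_1=k_2/k_1$ always exists, but it can lie in the class only if $k_2/k_1<T$.
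\end{exOneB}

For a bounded rate function $k$, define
\[
h_k(w)=G\big(Y^T\log x+\log k(x)\big),\qquad x=\iota_P^{-1}(w),\quad w\in\Sigma(P).
\]
The zeros of $h_k$ correspond to the steady states. By Proposition~\ref{prop:birch} and (ii), (iii), the difference $h_k-\gamma$ is bounded.

\begin{lemma}\label{lem:suff}
If some bounded rate function has no steady state in $P$, then the network is not linked over $P$.
\end{lemma}
\begin{proof}
Suppose that $h_k$ has no zero and $|h_k-\gamma|\le R$. For $w\notin Z$, put $w^*=(R+1)w/|\gamma(w)|$. We deform $\gamma$ in three steps. First, rescaling deforms $\gamma(w)$ into $\gamma(w^*)$, which has norm $R+1$. Next, we follow the segment from $\gamma(w^*)$ to $h_k(w^*)$. Finally, $h_k(tw^*)$ for $1\ge t\ge0$ ends at the constant $h_k(0)$. None of the three steps meets $0$.
\end{proof}

For the converse we replace $\gamma$ by a map on a finite complex. Subdivide $\Sigma(P)$ into a rational simplicial fan such that, on each cone, $\gamma$ is linear and takes values in a single closed orthant of $\R^n$. Let $\rho_1,\dots,\rho_d$ be rational generators of the rays that are not contained in $Z$. Expand $w\in\Sigma(P)$ in the generators of a cone containing it, and let $t_i(w)\ge0$ be the coefficient of $\rho_i$, which is zero if $\rho_i$ does not occur. After dividing each $\rho_i$ by a suitable integer, the piecewise linear functions $t_i\circ\psi_P\circ\pi$ on $\R^n$ have integer slopes.

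The set $\mathcal T=t(\Sigma(P))\subseteq\R^d_{\ge0}$ is a union of coordinate cones. For $t\in\mathcal T$ let
\[
g(t)=\sum_it_i\gamma(\rho_i)=\gamma\Big(\sum_it_i\rho_i\Big).
\]
Then $\gamma(w)=g(t(w))$, and the orthant condition gives $g(t)\ne0$ for $t\neq0$. Each of $\gamma$ and $g$ factors through the other, and both are homogeneous. Hence the network is linked if and only if $g$ is not null-homotopic on the finite simplicial complex $\mathcal L=\mathcal T\cap\{\sum_it_i=1\}$.

\begin{lemma}\label{lem:nec}
If the network is not linked over $P$, then some rate function of the form \eqref{eq:reg} has no steady state in $P$.
\end{lemma}
\begin{proof}
Choose a homotopy $F_\tau\colon\mathcal L\to S\setminus\{0\}$ from a constant $F_0\equiv z_0$ to $F_1=g$. Define $h\colon\mathcal T\to S\setminus\{0\}$ by $h(0)=z_0$, by $h(\tau t)=F_\tau(t)$ for $t\in\mathcal L$ and $\tau\le1$, and by $h=g$ elsewhere. If $d=0$, any $z_0\neq0$ will do. The map $h$ is continuous, and $|h|\ge\delta$ for some $\delta>0$. By Tietze's theorem, $h-g$ extends to a continuous map $\varphi\colon\R^d\to S$ with compact support.

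We first approximate $t$ by logarithms of rational functions. Let $f=t_i\circ\psi_P\circ\pi$. Choose finitely many integer linear forms $\lambda$ whose kernels contain all the walls of $f$. For a large integer $M$, the function $f+M\sum_\lambda|\lambda|$ is convex. So $f$ is a difference of two maxima of integer linear forms. Hence there are nonzero polynomials $a_i,b_i$ with nonnegative coefficients such that
\begin{equation}\label{eq:theta}
\theta_i(x):=\log\frac{a_i(x)}{b_i(x)}=t_i(\iota_P(x))+O(1)\qquad\text{on }P .
\end{equation}

Next, fix $R>0$ and let $\Phi_R(\theta)=R\,N^T\varphi(\theta/R)$. This map has compact support. In the coordinates $e^{\theta_i}/(1+e^{\theta_i})$ it therefore extends continuously to $[0,1]^d$. Approximate the positive functions $\exp\Phi_{R,j}$ within a factor $2$ by their Bernstein polynomials of a common degree $D$, and substitute $a_i/(a_i+b_i)$. This gives
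\[
k_j(x)=\frac{\sum_{\nu\in\{0,\dots,D\}^d}c_{j\nu}\prod_i\binom{D}{\nu_i}a_i^{\nu_i}b_i^{D-\nu_i}}{\prod_i(a_i+b_i)^D},\qquad c_{j\nu}>0 .
\]
The numerator and the denominator have the same monomials, so $k$ is of the form \eqref{eq:reg}. Moreover, $|\log k_j(x)-\Phi_{R,j}(\theta(x))|\le\log2$.

Let $w=\iota_P(x)$ and $t=t(w)$. By (ii) and (iii),
\[
h_k(w)=\Gamma\big(Y^Tw+\Phi_R(\theta(x))\big)+O(1)=g(t)+R\,\varphi(\theta(x)/R)+O(1),
\]
where the error is bounded independently of $x$ and $R$. By \eqref{eq:theta} and uniform continuity of $\varphi$, we have $\varphi(\theta(x)/R)-\varphi(t/R)\to0$ as $R\to\infty$, uniformly in $x$. Therefore $h_k(w)=R\,h(t/R)+o(R)$ uniformly. For large $R$ this has norm at least $R\delta/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P\subseteq\R^n_{>0}$ be a positive slice. The following are equivalent.
\begin{enumerate}[(a)]
\item Every bounded rate function has a steady state in $P$.
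\item Every regulated extension has a positive steady state with $x\in P$, for all rate constants and all amounts of the enzymes.
\item The network is linked over $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
The functions \eqref{eq:reg} are bounded rate functions, so (a) implies (b). Lemma~\ref{lem:nec} shows that (b) implies (c), and Lemma~\ref{lem:suff} that (c) implies (a).
\end{proof}

\begin{remark}
The three conditions are decidable. Label the vertex $i$ of $\mathcal L$ by $\pm e_l$, according to the position $l$ and the sign of the first nonzero coordinate of $\gamma(\rho_i)$. Here we use $s$ of the coordinates of $\R^n$ that identify $S$ with $\R^s$. By the orthant condition, the labels define a simplicial map from $\mathcal L$ to the boundary of the $s$-dimensional cross-polytope, and straight segments deform it into $g$. Null-homotopy of this map is decided by connected components if $s=1$, by $H^1$ if $s=2$, and by the algorithm of \cite{FV} if $s\ge3$.
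\end{remark}

Now let $P$ be a stoichiometric class. If $Z=\{0\}$, then $\gamma\circ\psi_P\colon S\to S$ is proper. We call its Brouwer degree the \textbf{linking number} $\ell$.

\begin{theorem}\label{thm:count}
The network is linked over a stoichiometric class $P$ if and only if $Z=\{0\}$ and $\ell\ne0$. If $Z=\{0\}$, then for all $\kappa\in\R^r$ outside a finite union of hyperplanes,
\begin{equation}\label{eq:count}
\ell=\sum_{(\sigma,\tau)}\sign\Big(\det\big[B_\sigma\mid Y^TB_\tau\big]\,\det\big[B_\sigma\mid N^TB_\tau\big]\Big).
\end{equation}
The sum is over the pairs of maximal cones $\sigma$ of $\Sigma(K)$ and $\tau$ of $\Sigma(P)$ such that $\sigma$ meets $Y^T\tau+\kappa$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:birch}, $\Sigma(P)\setminus Z$ is homotopy equivalent to an open subset $\Omega$ of the unit sphere of $S$. If $Z=\{0\}$, then $\Omega$ is the whole sphere. By Hopf's theorem, $\gamma$ is then null-homotopic if and only if $\ell=0$.

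If $Z\ne\{0\}$, then $\Omega$ is a proper subset. For $s=1$ it has at most one point. For $s\ge2$ it is a manifold of dimension $s-1$ without compact components, so $H^{s-1}(\Omega;\Z)=0$. By Hopf's classification theorem \cite{Spanier}, this group classifies the maps from $\Omega$ to the $(s-1)$-sphere up to homotopy. In both cases $\gamma$ is null-homotopic.

Assume $Z=\{0\}$. The map $\gamma_\kappa(w)=\Gamma(Y^Tw+\kappa)$ differs from $\gamma$ by a bounded map, so it has the same degree. Take $\kappa$ outside all proper subspaces of the form $\operatorname{span}\sigma+Y^T\operatorname{span}\tau$, where $\sigma,\tau$ are arbitrary cones of the two fans. Then each zero $w$ of $\gamma_\kappa$ lies in the relative interior of a maximal cone $\tau$, and $Y^Tw+\kappa$ lies in the relative interior of a maximal cone $\sigma$. Moreover, $[B_\sigma\mid Y^TB_\tau]$ is invertible. Hence the zeros correspond bijectively to the terms of \eqref{eq:count}.

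Near such a zero, $\gamma_\kappa\circ\psi_P$ is affine. Let $\Lambda$ be the matrix of its linear part in the basis $\pi B_\tau$ of $S$. Since $N^T\pi=N^T$, equation \eqref{eq:decomp} gives $Y^TB_\tau=N^TB_\tau\Lambda+B_\sigma M$ for some matrix $M$. Therefore
\[
\det[B_\sigma\mid Y^TB_\tau]=\det[B_\sigma\mid N^TB_\tau]\,\det\Lambda,
\]
and the local degree $\sign\det\Lambda$ is the term in \eqref{eq:count}.
\end{proof}

The formula also bounds the number of steady states from below. Suppose that $Z=\{0\}$ and that $k$ is a smooth bounded rate function whose steady states in $P$ are all nondegenerate. The maps $G$ and $u\mapsto Ne^u$ are submersions onto $S$ with the same zero set, so each zero of $h_k$ has local degree $\pm1$. Hence there are at least $|\ell|$ steady states.

As an illustration, we compute $\ell$ for \emph{endotactic} networks \cite{CNP,GMS}. These are the networks such that, whenever $w\cdot\nu_j>0$, there is an $i$ with $w\cdot\nu_i<0$ and $w\cdot y_i>w\cdot y_j$. They include all weakly reversible networks, so the corollary contains the theorem of Boros \cite{Boros}.

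\begin{corollary}
An endotactic network is linked over every stoichiometric class, with $\ell=(-1)^s$.
\end{corollary}
\begin{proof}
There is no $w$ with $0\neq N^Tw\ge0$, so $K\ne\emptyset$ by Stiemke's lemma. Let $0\ne w\in\Sigma(P)$. Then $\pi w\ne0$, so $J=\{j\mid w\cdot\nu_j\ne0\}$ is nonempty. For $t\in[0,1]$ put $u=(1-t)Y^Tw-tN^Tw$.

By the endotactic property, every index at which $u$ attains its maximum over $J$ has $w\cdot\nu_j<0$. A nonnegative vector $v$ whose support is the superlevel set of $u$ at this maximum therefore has $w\cdot Nv<0$. So $u\notin\Sigma(K)$. For $t=0$ this gives $Z=\{0\}$. Letting $t$ vary, it gives a homotopy without zeros from $\gamma(w)$ to $\Gamma(-N^Tw)=-\pi w$.
\end{proof}

\begin{example}
The Lotka network $X_1\to2X_1$, $X_1+X_2\to2X_2$, $X_2\to0$ is not endotactic. Here $\Sigma(K)=\R\mathbf 1$ and $Y^Tw=(w_1,w_1+w_2,w_2)$, so $Z=\{0\}$. The sum \eqref{eq:count} has one term. As $\det[\mathbf 1\mid Y^T]=1$ and $\det[\mathbf 1\mid N^T]=3$, we get $\ell=1$.
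\end{example}

We end the section with an example showing that degrees do not suffice over the orthant.

\begin{example}\label{ex:hopf}
Write $D(a,b)=\{\pm a\pm b\}$, and in $\Z^4$ let
\begin{align*}
A_1&=D(e_1,e_2), & A_2&=D(e_1+e_3,e_2+e_4), & A_3&=D(e_2+e_3,e_1-e_4),\\
A'_1&=D(e_3,e_4), & A'_2&=D(e_1-e_3,e_2-e_4), & A'_3&=D(e_2-e_3,e_1+e_4).
\end{align*}
With $c=(2,2,2,2)$, take the $24$ reactions $c+a\to c+a+e_i$ for $a\in A_i$, and $c+a\to c+a-e_i$ for $a\in A'_i$. The classes are $\{x_4=T\}$, with fan $\{w_4=0\}$.

The fan $\Sigma(K)$ consists of the $u$ with $\max_{A_i}u=\max_{A'_i}u$ for $i=1,2,3$. Hence $2\Gamma_i(u)=\max_{A_i}u-\max_{A_i'}u$. With the notation $\alpha*\beta=|\alpha+\beta|-|\alpha-\beta|$,
\[
2\gamma(w)=\big(|w_1|+|w_2|-|w_3|-|w_4|,\ \ w_1*w_3+w_2*w_4,\ \ w_2*w_3-w_1*w_4\big).
\]
Consider the straight homotopy from $2\gamma$ to the Hopf map
\[
\big(w_1^2+w_2^2-w_3^2-w_4^2,\ \ 2(w_1w_3+w_2w_4),\ \ 2(w_2w_3-w_1w_4)\big).
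\]
The number $\alpha*\beta$ has the sign of $\alpha\beta$. So if the last two coordinates of the homotopy vanish, then $\sign(w_1w_3)=-\sign(w_2w_4)$ and $\sign(w_2w_3)=\sign(w_1w_4)$. This forces $(w_1,w_2)=0$ or $(w_3,w_4)=0$, and then the first coordinate is nonzero for $w\ne0$.

Thus $\gamma$ generates $\pi_3(S^2)$, and every bounded rate function has a positive steady state. On the equator $w_4=0$, however, $\gamma$ extends over a hemisphere and is null-homotopic. So for each class there is a regulated extension that, for suitable constants, has no steady state in that class.
\end{example}

\section{Constant rates}\label{sec:const}

We now return to \eqref{eq:ss} with constant $k$ and $P=\R^n_{>0}$. A linked network has a positive solution for all $k$, but the converse is false.

\begin{example}
Consider the inequalities
\[
k_1+k_3x_1>k_2,\qquad k_2+k_4x_2>k_1,\qquad k_3x_1+k_4x_2>k_1,\qquad k_5x_1x_2<k_1 .
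\]
With one slack species per inequality, they become a system of the form \eqref{eq:ss}. For constant $k$ there is always a solution: take $x_2$ large and $x_1$ small if $k_1\ge k_2$, and the reverse otherwise.

Now let $k_1=k_3=k_4=1$ and $k_5=16$. Let $k_2(x)\in[\frac12,2]$ be continuous, equal to $2$ for $x_2\ge2x_1$ and to $\frac12$ for $x_1\ge2x_2$. The last two inequalities force one of $x_1,x_2$ above $\frac12$ and the other below $\frac18$. Then one of the first two inequalities fails. By Theorem~\ref{thm:main}, the network is not linked.
\end{example}

The next theorem locates the problem for constant rates exactly. The class $\AER$ consists of the problems that reduce in polynomial time to the truth of sentences $\forall\theta\,\exists y\,\phi(\theta,y)$ over the reals \cite{SS}. It contains $\exists\R$ and the second level $\Pi_2^p$ of the polynomial hierarchy. A network is \emph{bimolecular} if each reactant and each product complex has at most two molecules.

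\begin{theorem}\label{thm:AE}
Deciding whether a network has a positive steady state for all rate constants is $\AER$-complete. It remains so for bimolecular networks.
\end{theorem}

The criterion of \cite{SFW} yields a formula for the solution, and not only its existence. For nonlinear systems, even a very weak form of this property cannot be characterized effectively.

\begin{theorem}\label{thm:undec}
No algorithm decides whether a given bimolecular network admits a continuous map $x\colon\R^r_{>0}\to\R^n_{>0}$ such that $x(k)$ is a steady state for every $k$.
\end{theorem}

\begin{remark}
The networks in the proofs have conservation laws, and the steady state may lie in any class. We do not determine the complexity of the problem in Theorem~\ref{thm:AE} for a prescribed class. Nor do we know whether Theorem~\ref{thm:undec} holds with rational maps in place of continuous ones.
\end{remark}

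\section{The proofs of Theorem \ref{thm:AE} and Theorem \ref{thm:undec}}\label{sec:proofs}

\subsection{Simulating unions of polyhedra}

Consider parameters $\theta_1,\theta_2,\dots$, unknowns $\xi_1,\xi_2,\dots$, and finitely many \emph{products} $z_l=c_l\,\xi_{i_l}\xi_{j_l}$ with $i_l\neq j_l$. The $c_l$ are further parameters. A \textbf{mode} is a finite system of affine inequalities $\lambda(\theta,\xi,z)\ge0$ with integer coefficients. Given modes $\mu=1,\dots,M$ with $M\ge2$, and positive parameters $(\theta,c,c_0)$, the \textbf{relaxed system} asks for positive $\xi$ and $q_1,\dots,q_M$ such that
\begin{equation}\label{eq:relax}
\lambda(\theta,\xi,z)+q_\mu>0\quad\text{for all $\mu$ and all $\lambda$ in mode $\mu$},\qquad c_0\,q_1\cdots q_M<1 .
\end{equation}

\begin{lemma}\label{lem:modes}
\begin{enumerate}[(i)]
\item If some $\xi\ge0$ satisfies one of the modes, then \eqref{eq:relax} is solvable for every $c_0$.
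\item If $c_0=\eta^{-M}$, then every solution to \eqref{eq:relax} satisfies some mode \emph{up to $\eta$}, that is, $\lambda>-\eta$ for all $\lambda$ in that mode.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $q_\mu$ large for the other modes, and then small for the satisfied one. The inequalities \eqref{eq:relax} are strict, so $\xi$ can be moved into the open orthant. For (ii), some $q_\mu$ is smaller than $\eta$.
\end{proof}

\begin{proposition}\label{prop:sim}
From the modes one can construct, in polynomial time, a bimolecular network and a monomial map $k\mapsto(\theta,c,c_0)$ with a continuous right inverse. For every $k$, the positive steady states are in bijection with the solutions to \eqref{eq:relax}. The bijection and its inverse are continuous jointly with $k$.
\end{proposition}
\begin{proof}
The network has four kinds of reactions. The species denoted by $W$, called \emph{wires}, are all distinct, and each is consumed by exactly one reaction.

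\emph{Sources.} A reaction $0\to W$ with rate $k_0$ provides the unit, and all rates are measured as multiples of $k_0$. For each $\theta_i$ there is a reaction $0\to W$, whose rate represents $\theta_i$. For each unknown $\xi_i$ or $q_\mu$ there are a species $X$ and a reaction $X\to X+W$, whose rate represents the unknown.

\emph{Product modules.} For two species $X,X'$, a module consists of new species $D,D',W$ and the reactions
\[
X+X'\to D,\qquad D\to X+D',\qquad D'\to X'+W .
\]
We use one module for each $z_l$. For $q_1\cdots q_M$ we use a chain of modules. The first has the species of $q_1$ and $q_2$ as inputs. Each later one has as inputs the species $D$ of its predecessor and the species of the next $q_\mu$.

\emph{Distribution.} Reactions $W\to W'+W''$ and $W\to2W'$ copy and double a rate, and reactions with a common product add rates. An unused wire is drained by $W\to0$. Using binary expansions, we can thus supply a given species with any nonnegative integer combination of the rates above, by an acyclic network of polynomial size.

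\emph{Comparisons.} Write each inequality in \eqref{eq:relax} as $\alpha>\beta$, where $\alpha,\beta$ are such combinations. Add the unit to both sides, so that $\beta>0$. Supply new species $U$ and $U'$ at the rates $\alpha$ and $\beta$, and include the reactions $U+U'\to0$ and $U\to0$.

We now solve the steady state equations. If the three rates of a module are equal, then the module has no net effect on its inputs. Going through the modules from last to first, the equations for $D$ and $D'$ therefore say exactly that the three rates are equal. Consequently the equations for the source species $X$ hold identically, and their concentrations are free.

In each module, the common rate and the concentration of $D$ are monomials in $k$ times the product of the concentrations of the inputs. Hence the modules deliver $c_l\xi_{i_l}\xi_{j_l}$ and $c_0q_1\cdots q_M$, where $c_l$ and $c_0$ are monomials in $k$. Each of $\theta_i,c_l,c_0$ is proportional to a rate constant that occurs in none of the others. Setting all remaining rate constants to one gives the right inverse.

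The equation for a wire says that its inflow equals its outflow, and this determines its concentration. The equations for $U$ and $U'$ say that $U+U'\to0$ has rate $\beta$ and that $U\to0$ has rate $\alpha-\beta$. They have a positive solution if and only if $\alpha>\beta$, and it is then unique. All these concentrations depend continuously on $k$, $\xi$ and $q$.
\end{proof}

\subsection{Completeness (Theorem \ref{thm:AE})}

Membership in $\AER$ is immediate from \eqref{eq:ss}; large exponents are handled by repeated squaring with auxiliary unknowns. For hardness we use the following result of Schaefer and \v{S}tefankovi\v{c}, which rests on \cite{JKM}; see the treatment of bounded closed domains at the second level in \cite{SS}. It is $\AER$-hard to decide sentences
\[
\forall\theta\in[-1,1]^p\ \ \exists y\in[-1,1]^{p'}\ \ \phi(\theta,y),
\]
where $\phi$ is built from non-strict inequalities between arithmetic terms by conjunction and disjunction.

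Such a sentence can be brought to the form
\begin{equation}\label{eq:normal}
\forall\theta\in[0,1]^p\ \exists\xi\in[0,1]^m:\quad \xi_i=\theta_i\ (i\le p),\qquad L(\xi)\ge0,\qquad \xi_{h_l}=\xi_{i_l}\xi_{j_l}\ \text{ for all }l,
\end{equation}
with $L$ an affine map with integer coefficients. Indeed, let $\phi$ have length $e$. Write each variable as $2\xi_i-1$. Every subterm has absolute value at most $2^e$, and we write it as $2^e(2\xi_h-1)$. A sum then gives a linear equation, and a product gives a linear equation and one multiplication. For each subformula, introduce an unknown $\beta=\beta^2$. Impose $f\ge-2^{e+1}(1-\beta)$ for an atom $f\ge0$. Impose $\beta\le\beta'$ and $\beta\le\beta''$ for a conjunction, $\beta\le\beta'+\beta''$ for a disjunction, and $\beta=1$ for $\phi$ itself.

We have no control over the constants $c_l$. The idea is to let each multiplication be either used or tested, where a successful test exposes a wrong constant. Take parameters $\theta_1,\dots,\theta_p,\varepsilon$, unknowns $\xi,a_l,b_l$, products $z_l=c_la_lb_l$, and the following modes.
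\begin{itemize}
\item[(I$_i$)] $\theta_i\ge1$.
\item[(II$_l$)] $a_l\le1$, $\ b_l\le1$, $\ z_l\ge1+\varepsilon$.
\item[(III$_l$)] $a_l\ge1$, $\ b_l\ge1$, $\ z_l\le1-\varepsilon$.
\item[(IV)] $\xi\le\mathbf 1$, $\ \xi_i=\theta_i$ for $i\le p$, $\ L(\xi)\ge0$, and, for all $l$, $\ a_l=\xi_{i_l}$, $\ b_l=\xi_{j_l}$, $\ |z_l-\xi_{h_l}|\le\varepsilon$.
\end{itemize}
By Proposition~\ref{prop:sim}, it suffices to show that \eqref{eq:normal} is true if and only if \eqref{eq:relax} is solvable for all positive parameters.

Suppose that \eqref{eq:normal} is true, and fix the parameters. If some $\theta_i\ge1$, then (I$_i$) holds. If some $|c_l-1|\ge\varepsilon$, then (II$_l$) or (III$_l$) holds with $a_l=b_l=1$. Otherwise take $\xi$ from \eqref{eq:normal}, with $a_l=\xi_{i_l}$ and $b_l=\xi_{j_l}$. Then $|z_l-\xi_{h_l}|=|c_l-1|\xi_{h_l}\le\varepsilon$, so (IV) holds. In all cases Lemma~\ref{lem:modes}(i) applies.

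Suppose that \eqref{eq:normal} is false. The set of $\theta$ for which $\xi$ exists is closed, so we can choose $\theta\in(0,1)^p$ outside it. Put $c_l=1$ for all $l$. There is an $\varepsilon\in(0,1)$ such that (IV) cannot be satisfied up to $\varepsilon$ by nonnegative unknowns. Otherwise a limit point as $\varepsilon\to0$ would solve \eqref{eq:normal} for this $\theta$.

Choose $\eta>0$ smaller than $\varepsilon/4$ and all $1-\theta_i$. Then neither (IV) nor (I$_i$) holds up to $\eta$. Mode (II$_l$) up to $\eta$ would give $1+\varepsilon-\eta<z_l<(1+\eta)^2$. Mode (III$_l$) up to $\eta$ would give $(1-\eta)^2<z_l<1-\varepsilon+\eta$. Both are impossible. By Lemma~\ref{lem:modes}(ii), the relaxed system has no solution for $c_0=\eta^{-M}$. \qed

\subsection{Undecidability (Theorem \ref{thm:undec})}

We use \cite[Theorem 1.1]{CKMVW}. For a fixed triangulated $2$-sphere $\mathcal S$, no algorithm decides, given finite simplicial complexes $\mathcal B\subseteq\mathcal X$ and a simplicial map $f\colon\mathcal B\to\mathcal S$, whether $f$ extends continuously to $\mathcal X$.

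Realize $\mathcal X\subset\R^p_{>0}$ and $\mathcal S\subset\R^m_{>0}$ with rational vertices. Construct second derived neighborhoods $U\supseteq U'$ of $\mathcal X$ and $\mathcal B$ in $\R^p_{>0}$ \cite{RS}. They are compact rational polyhedra that deformation retract onto $\mathcal X$ and $\mathcal B$. Composing $f$ with the standard piecewise linear retraction gives a map $f'\colon U'\to\mathcal S$. The set
\[
\mathcal R=\{\theta\notin\operatorname{int}U\}\ \cup\ \{\theta\in U\setminus\operatorname{int}U',\ \xi\in\mathcal S\}\ \cup\ \{\theta\in U',\ \xi=f'(\theta)\}
\]
is a computable finite union of nonempty closed convex rational polyhedra in $\R^p\times\R^m$. Take these as modes, with no products $z_l$. By Proposition~\ref{prop:sim}, it suffices to show that $f$ extends if and only if \eqref{eq:relax} has a solution that is continuous in $(\theta,c_0)$.

Suppose that $f$ extends. Composing the extension with a retraction gives a map $U\to\mathcal S$. It agrees with $f'$ on $\mathcal B$, so its restriction to $U'$ is homotopic to $f'$. By the homotopy extension property, $f'$ extends to a map $U\to\mathcal S$. By Tietze's theorem it extends further to a continuous map $\xi\colon\R^p_{>0}\to\R^m_{>0}$, whose graph lies in $\mathcal R$.

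Let $v_\mu(\theta)\ge0$ be the largest violation of an inequality of mode $\mu$ at $(\theta,\xi(\theta))$. For each $\theta$, some $v_\mu(\theta)$ is zero. Hence $c_0\prod_\mu(v_\mu+\tau)=\frac12$ has a unique solution $\tau>0$, and it is continuous in $(\theta,c_0)$. Then $\xi(\theta)$ and $q_\mu=v_\mu+\tau$ solve \eqref{eq:relax} continuously.

Conversely, suppose that there is a continuous solution, and restrict it to $\theta\in\mathcal X$ and $c_0=\eta^{-M}$. By Lemma~\ref{lem:modes}(ii) and Hoffman's error bound \cite{Hoffman}, the point $(\theta,\xi(\theta))$ is within $C\eta$ of $\mathcal R$, with $C$ independent of $\theta$ and $\eta$. The set $\mathcal X$ has positive distance from the complement of $\operatorname{int}U$, and $\mathcal B$ has positive distance from the complement of $\operatorname{int}U'$. So, as $\eta\to0$, the map $\xi$ is uniformly close to $\mathcal S$ on $\mathcal X$ and uniformly close to $f$ on $\mathcal B$.

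Compose $\xi$ with a retraction of a neighborhood of $\mathcal S$ onto $\mathcal S$. For small $\eta$ this gives a map $\mathcal X\to\mathcal S$ whose restriction to $\mathcal B$ is close to $f$, and hence homotopic to it. By the homotopy extension property, $f$ extends. \qed

\end{document}
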